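\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}
\newtheorem{theorem}[lm]{Theorem}
\newtheorem{defn}[lm]{Definition}
\newtheorem{ex}[lm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\init}{\operatorname{in}}

\title{Cluster algebras of infinite rank from weakly separated collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

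\begin{document}
\maketitle

\begin{abstract}
Grabowski and Gratz determined the cluster subalgebra of $\CC[\Gr(2,\pm\infty)]$ attached to any triangulation of the $\infty$-gon. We solve the corresponding problem for every $k$. To each maximal weakly separated collection of $k$-subsets of $\ZZ$ we attach a seed and a pair of finite flags, and we find all pairs that occur. The upper cluster algebra is an explicit ring of invariants determined by the flags. The cluster variables are exactly the Grassmannian cluster variables in this ring, and they generate $\CC[\Gr(k,\pm\infty)]$ precisely when the collection is locally finite.

These cluster algebras are all generated by Pl\"ucker coordinates if and only if $k\leq 3$. For $k\geq 5$ they can be smaller than their upper cluster algebras. We also obtain quantum analogues.
\end{abstract}

\section{Introduction}

The coordinate ring of the Grassmannian $\Gr(k,n)$ is a cluster algebra (\cite{FZ2}, \cite{Scott}). Its clusters of Pl\"ucker coordinates are indexed by the maximal weakly separated collections of $k$-subsets of $\{1,\dots,n\}$ (\cite{OPS}), which for $k=2$ are the triangulations of a polygon. Our subject is the version in which the index set is $\ZZ$.

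For $k=2$ this was worked out by Grabowski and Gratz (\cite[\S3.3]{GG1}), building on work of Holm and J\o rgensen (\cite{HJ}, \cite{HJ2}). A locally finite triangulation of the $\infty$-gon gives a cluster structure on all of $\CC[\Gr(2,\pm\infty)]$. Any other triangulation has a fountain or a split fountain, and it gives the subalgebra generated by the arcs that pass over no fountain. They proposed extending this to higher $k$.

Since then, (quantum) cluster structures on infinite Grassmannians have been built for every $k$ as colimits from chosen finite seeds (\cite{Gratz}, \cite{GG2}). August, Cheung, Faber, Gratz and Schroll (\cite{ACFGS}) have given a category in which weak separation becomes the vanishing of extensions. Gratz and Korff (\cite{GK}) treat the Sato Grassmannian, using Postnikov diagrams that agree with a fixed one outside a finite region. The question of a combinatorial description for general $k$ is raised again in Faber's survey \cite{Faber}. As far as we know, for $k\geq3$ it has not been determined which collections give the whole ring, nor what the others give.

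We treat every maximal weakly separated collection $\C$ of $k$-subsets of $\ZZ$. The role of fountains is played by the sets that remain when a sequence of members of $\C$ partly escapes to infinity. Theorem~\ref{t:types} shows that these form two complete flags, which we call the \emph{type} of $\C$, and lists all types. The collection defines a seed whose coefficients are the intervals and at most $k-1$ further sets. Each type accounts for continuum many mutation classes (Corollary~\ref{c:classes}).

Our main result is Theorem~\ref{t:main}. The upper cluster algebra of $\C$ consists of the functions invariant under certain shears at the fountains. The cluster variables are the Grassmannian cluster variables with this invariance. Consequently two collections give the same cluster algebra exactly when they have the same type, and the whole ring is obtained exactly when each integer lies in finitely many members.

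The most literal extension of the theorem of \cite{GG1} would say that Pl\"ucker coordinates always suffice as generators. Theorem~\ref{t:plucker} shows that this is true for $k\leq3$ and false for every $k\geq4$. It also shows that the cluster algebra always equals the upper cluster algebra when $k\leq 3$, but not when $k\geq5$. We do not know whether equality always holds for $k=4$. Section~\ref{s:quantum} contains the quantum statements.

As in \cite{Gratz}, we compare an infinite seed with finite ones. The difficulty is that a finite part of $\C$ need not be maximal in any interval, so the sets needed to complete it must be controlled. We rely on the finite theory of Oh, Postnikov and Speyer (\cite{OPS}, \cite{OS}), on Galashin's purity theorem (\cite{Galashin}), and on results of Cao and Li (\cite{CL}).

\section{Preliminaries}

\subsection{Cluster algebras}

We use seeds of possibly infinite rank as in \cite{GG1}. Each column of the exchange matrix has finitely many non-zero entries, and only finitely many mutations may be composed. Frozen variables, also called coefficients, count as cluster variables and are \emph{not} inverted. The cluster algebra $\A$ is generated over $\CC$ by the cluster variables. The upper cluster algebra $\U$ consists of the rational functions that are Laurent polynomials in every cluster, with no coefficient in a denominator. The Laurent phenomenon (\cite{FZ2}) gives $\A\subseteq\U$.

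Let $x$ belong to a cluster $\mathbf{x}$. We say that $f$ has a \emph{pole} at $x$ if $f\notin\CC[\mathbf{x}]_{(x)}$. This local ring is unchanged by mutation at another variable, because both the old and the new variable are units in it.

\subsection{Weak separation and finite Grassmannians}

Fix $k\geq2$, and call a $k$-element subset of $\ZZ$ a \emph{$k$-set}. We write $I+t$ and $I-t$ for $I\cup\{t\}$ and $I\setminus\{t\}$. Let $(x_{rt})$ be a generic matrix with $k$ rows and with columns $v_t$, $t\in\ZZ$. Its maximal minors $\Delta_I$ generate the ring $R=\CC[\Gr(k,\pm\infty)]$ of $\mathrm{SL}_k$-invariant polynomials. We grade $R$ by the degree in each column. Throughout, $W$ is a finite interval with at least $k+2$ elements, and $R_W$ is generated by the $\Delta_I$ with $I\subseteq W$.

Two finite sets $I,J$ \emph{cross} if there are $t_1<t_2<t_3<t_4$ lying alternately in $I\setminus J$ and $J\setminus I$. A collection of $k$-sets is \emph{weakly separated} if no two members cross. A \emph{completion} of a finite such collection is a maximal weakly separated collection of $k$-subsets of some $W$ that contains it. If a collection contains $S+a+c$ and the four sets $S+a+b$, $S+b+c$, $S+c+d$, $S+d+a$, with $a,b,c,d$ in cyclic order, then replacing $S+a+c$ by $S+b+d$ is a \emph{square move}.

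For a collection $\B$ and a $(k-1)$-set $K$, put $N_\B(K)=\{t\notin K\mid K+t\in\B\}$. Let $I\in\B$. For each $a\in I$ with $|N_\B(I-a)|\geq3$, let $a^+$ and $a^-$ be the cyclic successor and predecessor of $a$ in $N_\B(I-a)$. We call the sets $I-a+a^\pm$ the \emph{neighbours} of $I$, and define a column of integers by
\begin{equation}\label{e:B}
B_{I-a+a^\pm,\,I}=\pm1,\qquad B_{J,I}=0\ \text{ for all other }J\in\B.
\end{equation}

\begin{theorem}\label{t:finite}
Let $\B,\B'$ be maximal weakly separated collections in $W$.
\begin{itemize}
\item[(a)] (\cite{Scott}, \cite{OPS}) The ring $R_W$ has a cluster structure with homogeneous cluster variables and with the cyclic intervals of $W$ frozen, in which $\{\Delta_I\}_{I\in\B}$ and \eqref{e:B} form a seed. A square move preserves maximal weak separation and is a mutation.
\item[(b)] (\cite{OS}) There is a sequence of square moves from $\B$ to $\B'$ that leaves $\B\cap\B'$ untouched.
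\item[(c)] (\cite[\S\S9, 11]{OPS}) Place each $I\in\B$ at the point $\sum_{t\in I}(t,t^2)$. Take the convex hull of the members containing a given $(k-1)$-set (a white cell) or contained in a given $(k+1)$-set (a black cell), whenever there are at least three. These cells tile the polygon spanned by the cyclic intervals. Each other member is an interior vertex, and its edges join it to its neighbours.
\item[(d)] (\cite[Theorem 1.2]{Galashin}) A maximal family of pairwise non-crossing subsets of $\{1,\dots,n\}$, of arbitrary sizes, has $j(n-j)+1$ members of each size $j$. In particular, its $2$-element members are the sides and diagonals of a triangulation.
\item[(e)] (\cite{GLS}) The cluster variables of $R_W$ are irreducible and pairwise non-associate.
\item[(f)] (\cite{CL}) Let $x$ be a cluster variable of $R_W$ and $\mathbf{x}$ a cluster. The lowest exponent of any $x'\in\mathbf{x}\setminus\{x\}$ in the expansion of $x$ is at most $0$. If $x$ has no pole at the variables of $\mathbf{x}_0\subseteq\mathbf{x}$, then $x$ lies in a cluster reached from $\mathbf{x}$ by mutations outside $\mathbf{x}_0$. \qed
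\end{itemize}
\end{theorem}

The last sentence combines three results of \cite{CL}: the description of compatibility by denominator vectors, the fact that pairwise compatible variables share a cluster, and the connectedness of the seeds containing given variables.

In (c), the quantity $\sum_{t\in I}(t-y)^2$ is a non-constant affine function of the position of $I$. It therefore decreases along some edge at each interior vertex, which gives:
\begin{equation}\label{e:descent}
\text{for $I$ not frozen and $y\in\ZZ$, some neighbour $I-a+b$ has $|b-y|<|a-y|$.}
\end{equation}
By a \emph{Grassmannian cluster variable} we mean an element of $R$ that is a cluster variable of $R_W$ for all sufficiently large $W$.

\section{Infinite rank cluster algebra structures from weakly separated collections}

From now on $\C$ is a maximal weakly separated collection of $k$-subsets of $\ZZ$, and $N=N_\C$. Intervals cross nothing, so $\C$ contains all intervals of size $k$. We call $\C$ \emph{locally finite} if each integer lies in finitely many members.

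We first classify the behaviour of $\C$ at infinity. We then construct its seed, identify the resulting algebras and examine their generators.

\subsection{Classification of fountains}

A sequence of $k$-sets $I_n$ \emph{converges} to $F$ if, for every $M$, the sets $I_n$ and $F$ agree on $[-M,M]$ for large $n$. Every sequence has a convergent subsequence, whose limit has at most $k$ elements.

\begin{defn}
A \emph{fountain} of $\C$ is a limit $F$ of members $I_n$ with $|F|<k$. It is a \emph{right fountain} if the $I_n$ can be chosen bounded below, a \emph{left fountain} if they can be chosen bounded above, and \emph{two-sided} if they can be chosen with $\min I_n\to-\infty$ and $\max I_n\to+\infty$.

A $k$-set $J$ \emph{respects} a finite set $G$ if no element of $G\setminus J$ lies between two elements of $J\setminus G$. It is \emph{admissible} if it respects every fountain. A \emph{wall} is a finite set respected by every member of $\C$.
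\end{defn}

Every fountain is of at least one of the three kinds, and $\emptyset$ is both a left and a right fountain. The collection is locally finite if and only if $\emptyset$ is its only fountain. For $|G|<k$, respecting $G$ is weak separation in the sense of Leclerc and Zelevinsky (\cite{LZ}). We shall often use the following immediate consequence of the definitions. If $J$ and $G\sqcup Y$ are $k$-sets, and $Y\neq\emptyset$ is disjoint from the convex hull of $J$, then
\begin{equation}\label{e:pad}
J\text{ does not cross }G\sqcup Y\iff J\text{ respects }G.
\end{equation}
Write $G\prec G'$ if every element of $G\setminus G'$ is less than every element of $G'\setminus G$. If $G\prec G'\prec G$, then one of the two sets contains the other.

\begin{lm}\label{l:basic}\
\begin{itemize}
\item[(a)] A $k$-set is admissible if and only if it crosses only finitely many members. In particular, fountains are walls.
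\item[(b)] A finite union of walls is a wall, and a wall of size $k$ is a member.
\item[(c)] Let $G$ be a wall. Then $G\prec F$ for each right fountain $F$, $F\prec G$ for each left fountain $F$, and $G\subseteq F$ for each two-sided fountain $F$.
\end{itemize}
\end{lm}

\begin{proof}
If members $I_n$ converge to a fountain $F$, then by \eqref{e:pad} a $k$-set $J$ crosses $I_n$ for large $n$ exactly when it does not respect $F$. Any infinite set of members contains such a sequence, and (a) follows. A set that respects $G$ and $G'$ respects $G\cup G'$. A wall of size $k$ crosses no member, so it is a member by maximality.

For (c), let $F$ be a right fountain and suppose that $t<g$ with $t\in F\setminus G$ and $g\in G\setminus F$. For large $n$, the integer $g\notin I_n$ lies between $t$ and $\max I_n\notin G$. So $I_n$ does not respect $G$, a contradiction. The left case is symmetric. In the two-sided case use $\min I_n$ and $\max I_n$.
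\end{proof}

It follows that the right fountains form a chain under inclusion, as do the left ones. A two-sided fountain is unique if it exists; it contains all fountains and has at most $k-2$ elements. Thus there are finitely many fountains. The next result extends \cite[Lemma 3.3]{HJ2}.

\begin{prop}\label{p:dichotomy}
If $\C$ has no two-sided fountain, then it has a right fountain and a left fountain of size $k-1$.
\end{prop}

\begin{proof}
Let $F$ be the largest right fountain and let $M$ exceed all its elements. There is $M'>M$ such that no member contains both an integer greater than $M'$ and an element of $(-\infty,M]\setminus F$. Otherwise a sequence of such members would converge to a two-sided fountain, or to a right fountain not contained in $F$.

For $J\in\C$, let $T_J\subseteq[M,M'+1]$ be the image of $J\setminus F$ when $(-\infty,M]$ is collapsed to $M$ and $(M',\infty)$ to $M'+1$. No $T_J$ contains both $M$ and $M'+1$. A crossing between two of these sets would lift to a crossing in $\C$. By Theorem~\ref{t:finite}(d), the polygon with vertices $M,\dots,M'+1$ therefore has a triangulation none of whose edges crosses any $T_J$.

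Let $y$ be the apex of the triangle on the side $\{M,M'+1\}$. Suppose that $y\notin T_J$ lies between two elements of $T_J$. If $M\notin T_J$, then $T_J$ crosses $\{M,y\}$, and if $M'+1\notin T_J$, it crosses $\{y,M'+1\}$. Both are impossible, so $F+y$ is a wall.

As $M$ was arbitrarily large, there are infinitely many such $y$. By Lemma~\ref{l:basic}(b), adding any $k-|F|$ of them to $F$ gives a member. If $k-|F|\geq2$, two of these members cross. Hence $|F|=k-1$, and the left case is symmetric.
\end{proof}

Call $I\in\C$ \emph{inner} if it is not an interval and if, whenever $a\in I$ and $I-a$ is a wall, $a$ is neither the least nor the greatest element of $N(I-a)$.

\begin{lm}\label{l:stable}
Let $\X$ be a finite set of inner members. Their neighbours in $\C$ are well defined. Moreover, there is a finite $\D\subseteq\C$, containing $\X$ and these neighbours, such that in every completion of $\D$ each $I\in\X$ is not frozen and has the same column \eqref{e:B} as in $\C$.
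\end{lm}

\begin{proof}
Let $I\in\X$, $a\in I$ and $K=I-a$. If $K$ is not a wall, choose a member $J$ that does not respect it. By \eqref{e:pad}, $J$ crosses $K+t$ for all $t\notin K$ outside its convex hull. Put $J$ in $\D$. For each of the finitely many remaining $t\notin K$, put in $\D$ either $K+t$, if it is a member, or a member crossing it. Then $N_\B(K)=N(K)$ for every completion $\B$.

If $K$ is a wall, then $a$ has a predecessor $a^-<a$ and a successor $a^+>a$ in $N(K)$, and we do the same for the $t\in[a^-,a^+]\setminus K$. Finally, add a member with an element less than $\min I$, so that $I$ is not a cyclic interval of $W$.
\end{proof}

\begin{defn}
A \emph{type} $\tau$ consists of an integer $m\in[0,k-1]$ and two sequences $(b_1,\dots,b_m)$ and $(a_1,\dots,a_m)$, each of distinct integers, such that the sets $F^-_i=\{b_1,\dots,b_i\}$ and $F^+_j=\{a_1,\dots,a_j\}$ satisfy
\[
F^-_i\prec F^+_j\quad(0\leq i,j\leq m),\qquad\text{and}\qquad F^-_m=F^+_m\ \text{ if }m\leq k-2 .
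\]
\end{defn}

\begin{theorem}\label{t:types}
There is a unique type such that the left fountains of $\C$ are $F^-_0,\dots,F^-_m$ and the right fountains are $F^+_0,\dots,F^+_m$. There is a two-sided fountain if and only if $m\leq k-2$, and then it is $F^+_m$. Every type occurs for continuum many collections.
\end{theorem}

\begin{proof}
Let $F$ be the two-sided fountain if there is one, and otherwise the right fountain of size $k-1$. Put $m=|F|$. In view of Lemma~\ref{l:basic}(c) and symmetry, the first two assertions follow once we find a right fountain of each size $j\leq m$.

We first show that a member $I$ with $\max I$ large is inner or an interval. If $F$ is two-sided, there is no wall of size $k-1$ and this is clear. Otherwise, let $K=I-a$ be a wall. Suppose $K\neq F$. Then $K\prec F$ gives $\max K\leq\max F$, so $a=\max I$. An element of $F\setminus K$ now lies between an element of $K\setminus F$ and $a$, although $I$ respects $F$. Hence $K=F$ and $a=\max I$. Since $N(F)$ is unbounded above and $a$ is large, $a$ is not an extreme element of $N(F)$.

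Choose $M$ with all fountains inside $[-M,M]$. There are members $J\supseteq F$ with $y=\max J$ arbitrarily large. Starting from such a $J$, apply \eqref{e:descent} repeatedly, as Lemma~\ref{l:stable} allows. All members obtained contain $y$, and $\sum(t-y)^2$ decreases, so we end at an interval containing $y$. The number of elements $\leq M$ goes from at least $m$ to $0$ in steps of at most one. So some member containing $y$ has exactly $j$ elements $\leq M$.

Let $y\to\infty$ and pass to a convergent subsequence. It is bounded below: otherwise its limit would be the two-sided fountain, and its terms would have more than $m$ elements $\leq M$. The limit is thus a right fountain of size $j$.

Conversely, take a type $\tau$, and let $y$ run through the large multiples of $10k$. For $0\leq j\leq m$ take the sets
\[
F^+_j\cup[y+1,\,y+k-j]\qquad\text{and}\qquad F^-_j\cup[-y-k+j,\,-y-1].
\]
If $m\leq k-2$, take also $F^+_m\cup\{-y\}\cup[y+1,y+k-m-1]$. Two sets $I,J$ do not cross if $I\setminus J$ lies in an interval contained in $I$. This handles all pairs except a left set with a right set, which is handled by $F^-_i\prec F^+_j$, and two sets of the last kind, whose differences are nested.

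For each $y$, add one of two crossing $k$-subsets of $[y+2k,y+4k]$. No other chosen set meets this interval, so the collection stays weakly separated. Every maximal extension has type $\tau$, and different choices give different extensions.
\end{proof}

\begin{ex}
The locally finite collections are those with $m=0$. For $k=2$ the remaining types are the pairs $b_1\leq a_1$, which are the fountains ($b_1=a_1$) and split fountains ($b_1<a_1$) of \cite{GG1}. For $k=3$ and $m=1$, $a_1=b_1=0$, a $3$-set is admissible when it contains $0$ or lies on one side of $0$.
\end{ex}

\subsection{Seeds and mutation equivalence classes}

Let $\tau$ be the type of $\C$, and put $G_{ij}=F^-_i\cup F^+_j$. Every admissible set respects each $G_{ij}$, so these sets are walls. There may be other walls, but they are constrained as follows.

\begin{lm}\label{l:walls}
Let $K$ be a wall with $|K|<k$ that is not of the form $G_{ij}$. Then there are integers $b<a$ outside $K$, and sets $H_0\subseteq\dots\subseteq H_s$ of the form $G_{ij}$ with $|H_{r+1}\setminus H_r|\leq1$ and $|H_s|\leq k$, such that
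\[
a,b\in H_0,\qquad K\setminus H_0\text{ meets the open interval }(b,a),\qquad K\subseteq H_s.
\]
In particular, $|K|\leq k-2$.
\end{lm}

\begin{proof}
Choose $i,j$ maximal with $G=G_{ij}\subseteq K$, so that $G\neq K$. Then $i,j<m$. For $m=k-1$ this follows from the sizes, and otherwise from $K\subseteq F^\pm_m$. Put $b=b_{i+1}$ and $a=a_{j+1}$. Since $F^-_{i+1}\prec K\prec F^+_{j+1}$, the set $K\setminus G$ lies in $(b,a)$.

The set $H_0=G_{i+1,j+1}$ has $|G|+2\leq k$ elements. Raise the indices one at a time, stopping when the size is $k$ or $G_{mm}$ is reached. If $|H_s|=k$, then $H_s$ is a member containing $a$ and $b$. It respects $K$, so it contains $K$. If $|H_s|<k$, then $H_s=F^-_m=F^+_m$, and $K\subseteq H_s$ by Lemma~\ref{l:basic}(c).
\end{proof}

\begin{prop}\label{p:frozen}
The members that are not inner are the intervals and the sets $G_{ij}$ of size $k$. There are at most $k-1$ of the latter. None of these members crosses an admissible set.
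\end{prop}

\begin{proof}
Let $K$ be a wall of size $k-1$, so that $m=k-1$. If $K=F^+_m$, then $N(K)$ has no greatest element. Otherwise Lemma~\ref{l:walls} lets us write $K=G_{ij}$ with $j<m$ and $a_{j+1}\notin K$. Then $K+a_{j+1}=G_{i,j+1}$ is a member. The set $K\setminus F^+_{j+1}$ is non-empty and lies to the left of $a_{j+1}$, so $K+t$ does not respect $F^+_{j+1}$ when $t>a_{j+1}$. Thus $a_{j+1}=\max N(K)$.

Every $G_{ij}$ of size $k$ arises in this way, as we see by lowering $j$ until the size drops. Least elements are treated symmetrically. For each $i\in[1,k-1]$ there is at most one $G_{ij}$ of size $k$, and there is none for $i=0$. The last assertion holds because admissible sets respect the $G_{ij}$.
\end{proof}

\begin{defn}
The \emph{seed} of $\C$ has cluster $\{\Delta_I\}_{I\in\C}$. Its mutable variables are the inner members, and its exchange matrix is given by \eqref{e:B}. We denote its cluster algebra by $\A(\C)$ and its upper cluster algebra by $\U(\C)$.
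\end{defn}

By Theorem~\ref{t:finite}(a) and Lemma~\ref{l:stable}, this is indeed a seed. Mutations at vertices of $\X$ use only the columns indexed by $\X$. So, with $\D$ as in Lemma~\ref{l:stable}, they produce the same variables in $\C$ as in any completion of $\D$, and their exchange relations involve only vertices of $\D$. In particular, \emph{every cluster variable of $\A(\C)$ is a Grassmannian cluster variable}.

The next lemma provides completions whose additional members are under control.

\begin{lm}\label{l:completion}
Suppose that $[-M,M]$ contains all fountains. There is a finite $\D\subseteq\C$ such that every finite $\D'$ with $\D\subseteq\D'\subseteq\C$ has a completion $\B$ with the following property: each $J\in\B\setminus\D$ meets $[-M,M]$ in a set $G_{ij}$ of size less than $k$.
\end{lm}

\begin{proof}
Write $\C$ as an increasing union of finite sets $\D_n$. We claim that, for some $n$, every $k$-set $J\notin\D_n$ crossing no member of $\D_n$ meets $[-M,M]$ in a wall of size less than $k$. If not, choose counterexamples $J_n$ and a subsequence converging to some $K$. If $|K|=k$, then $K$ crosses no member, so $J_n=K\in\D_n$ for large $n$, which is false. So $|K|<k$, and $K$ is a wall by \eqref{e:pad}. By Lemma~\ref{l:walls} it lies in $[-M,M]$. Hence $J_n\cap[-M,M]=K$ for large $n$, a contradiction. Take $\D=\D_n$ as in the claim.

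Given $\D'$, choose $y>M$ to the right of all its members. For $G=G_{ij}$ with $|G|\leq k$, put $\widehat G=G\cup[y+1,y+k-|G|]$. These sets cross no member of $\D'$, by \eqref{e:pad} and Lemma~\ref{l:basic}(b). They do not cross each other either. Indeed, any two of the $G_{ij}$ are nested or can be labelled $G,G'$ with $G\prec G'$, because $F^-_i\prec F^+_j$, and the added intervals are nested. Let $\B$ be a completion of $\D'$ together with all the $\widehat G$.

Let $J\in\B\setminus\D$, and suppose that the wall $K=J\cap[-M,M]$ is not of the form $G_{ij}$. Apply Lemma~\ref{l:walls}. For each $r$ we have $a,b\in\widehat H_r\setminus J$. So $J\setminus\widehat H_r$ has at least two elements, and it lies either wholly inside or wholly outside $(b,a)$. The sets $J\setminus\widehat H_r$ and $J\setminus\widehat H_{r+1}$ intersect, so the same alternative holds for all $r$. But the first holds for $r=0$ and the second for $r=s$, a contradiction.
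\end{proof}

\begin{prop}\label{p:flips}
Let $\J$ be a finite weakly separated collection of admissible sets. Finitely many square moves, each a mutation of the seed, transform $\C$ into a maximal collection that contains $\J$ and all members of $\C$ crossing no set in $\J$.
\end{prop}

\begin{proof}
First consider a single square move in $\C$. Applying Theorem~\ref{t:finite}(a) to completions of large finite subsets shows that the result $\C'$ is weakly separated. It is maximal, since the reverse move can be applied to any extension. It has the same fountains as $\C$, and hence the same frozen members. By Lemma~\ref{l:stable}, each column of its exchange matrix can be computed in a completion, so its seed is the mutation of that of $\C$.

Now let $\X$ be the set of members crossing some set in $\J$. It is finite by Lemma~\ref{l:basic}(a), and its members are inner by Proposition~\ref{p:frozen}. Apply Lemma~\ref{l:completion} with $[-M,M]$ containing the sets in $\J$, and with $\D'$ large enough for Lemma~\ref{l:stable}. By \eqref{e:pad}, no member of $\B\setminus\X$ crosses a set in $\J$.

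By Theorem~\ref{t:finite}(b), there are square moves from $\B$ to a completion of $(\B\setminus\X)\cup\J$ that leave $\B\setminus\X$ untouched. They are mutations at vertices of $\X$, so they involve only vertices of $\D'$. They can therefore be carried out in $\C$.
\end{proof}

\begin{cor}\label{c:classes}
The seeds of $\C$ and $\C'$ are mutation-equivalent if and only if the two collections differ in finitely many members. Each type contains continuum many mutation classes.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, apply Proposition~\ref{p:flips} to $\J=\C'\setminus\C$. Each class is countable, so the last assertion follows from Theorem~\ref{t:types}.
\end{proof}

\subsection{Cluster algebra structures on infinite Grassmannians}

\begin{defn}
Let $|G|<k$ and $g\in G$. A \emph{$(G,g)$-shear} of a matrix $(v_t)$ is a substitution
\[
v_t\longmapsto v_t+\varphi(v_t)\,v_g\qquad\text{for all }t>g,
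\]
where $\varphi$ is a linear form on $\CC^k$ that vanishes on $v_h$ for all $h\in G$. We let $R^\tau$ be the ring of elements of $R$ that are unchanged by all $(F,g)$-shears, for all fountains $F$ and all $g\in F$.
\end{defn}

The map $u\mapsto u+\varphi(u)v_g$ has determinant $1$. So we may equally test invariance by altering the columns $t<g$.

\begin{lm}\label{l:shear}
A $k$-set $J$ respects $G$ if and only if $\Delta_J$ is unchanged by all $(G,g)$-shears with $g\in G$. In particular, $\Delta_J\in R^\tau$ if and only if $J$ is admissible.
\end{lm}

\begin{proof}
Suppose $J$ respects $G$. If $g\in J$, the shear is a column operation on the minor. If $g\notin J$, then $J\setminus G$ lies on one side of $g$. The shear then either fixes all columns in $J$ or applies one map of determinant $1$ to all of them.

Conversely, let $t<g<t'$ with $t,t'\in J\setminus G$ and $g\in G\setminus J$. Let the columns in $J$ be a basis, put $v_g=v_t+v_{t'}$, and let all other columns be zero. With $\varphi=v_t^*-v_{t'}^*$, the shear sends $v_{t'}$ to $-v_t$, and so makes $\Delta_J$ vanish.
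\end{proof}

We need to know that invariants can be expressed in suitable minors. We begin with a single flag.

\begin{lm}\label{l:chain}
Let $c_1,\dots,c_{k-1}\in W$ be distinct and put $P_s=\{c_1,\dots,c_s\}$. Let $\Sc$ consist of the sets $P_s\cup Y$, where $0\leq s\leq k-1$ and $Y$ consists of $k-s$ consecutive elements of $W\setminus P_s$. Then $\Sc$ is weakly separated and its members respect every $P_s$. Any $f\in R_W$ unchanged by all $(P_s,c_s)$-shears is a rational function of $\{\Delta_S\}_{S\in\Sc}$.
\end{lm}

\begin{proof}
If $H\supseteq P_s$, then $(P_s\cup Y)\setminus H$ lies in the convex hull of $Y$, which is contained in $P_s\cup Y$. This gives the first two assertions.

Fix a matrix $(v_t)_{t\in W}$ with all maximal minors non-zero. Call a tangent vector $w=(w_t)$ \emph{trivial} if it is a sum of infinitesimal $(P_s,c_s)$-shears and a vector $(\xi v_t)$ with $\xi\in\mathfrak{sl}_k$. Trivial vectors are annihilated by $df$, and by $d\Delta_S$ for $S\in\Sc$. We prove by induction on $k$, allowing any finite ordered set as $W$, that a vector $w$ annihilated by all these $d\Delta_S$ is trivial. For $k=1$ the collection $\Sc$ consists of all singletons, so $w=0$.

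Let $k\geq2$ and $c=c_1$. After subtracting a trivial vector, $w_c=0$. The members of $\Sc$ containing $c$ then give the hypothesis for the images of the $v_t$ and $w_t$ in $\CC^k/\CC v_c$, with the sequence $c_2,\dots,c_{k-1}$. Trivial vectors for the quotient lift to trivial vectors with $c$-component zero. By induction we may therefore assume that $w_t=\lambda_tv_c$ for all $t$, with $\lambda_c=0$.

Choose forms $\varphi_+$ and $\varphi_-$ vanishing on $v_c$, with $\varphi_\pm(v_t)=\lambda_t$ for the $k-1$ indices nearest to $c$ on the right and on the left respectively (or for all of them, if there are fewer). Subtract the vector given by $\xi=\varphi_-(\cdot)v_c$ and the infinitesimal $(P_1,c)$-shear given by $\varphi_+-\varphi_-$. Now $\lambda_t=0$ at those indices. If $S$ consists of $k$ consecutive indices on one side of $c$, and $\lambda$ vanishes on $S-t$, then
\[
0=d\Delta_S(w)=\pm\lambda_t\Delta_{S-t+c}.
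\]
Working outwards from $c$ we obtain $w=0$, which completes the induction.

Thus $df$ lies in the span of the $d\Delta_S$ at a general point. Express $f$ in the cluster of a completion of $\Sc$ in $W$. Its partial derivatives in the variables outside $\Sc$ vanish, so it does not involve them.
\end{proof}

\begin{lm}\label{l:nopole}
Let $f\in R^\tau\cap R_{[-M,M]}$, where $M\geq k$ and $[-M,M]$ contains all fountains. Let $\B$ be a maximal collection in some $W\supseteq[-M,M]$. If $J\in\B$ meets $[-M,M]$ in a set $G_{ij}$ of size less than $k$, then $f$ has no pole at $\Delta_J$.
\end{lm}

\begin{proof}
List $G_{ij}$ as $b_1,\dots,b_i$ followed by those of $a_1,\dots,a_j$ not yet listed. Continue with the leftmost remaining elements of $[-M,M]$, in increasing order, to obtain $c_1,\dots,c_{k-1}$. If $c_s\in G_{ij}$, then $c_s$ belongs to a fountain contained in $P_s$. Otherwise every element of $[-M,M]$ to the left of $c_s$ lies in $P_s$. In both cases $f$ is unchanged by $(P_s,c_s)$-shears.

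So $f$ is a rational function of the minors in the collection $\Sc$ of Lemma~\ref{l:chain} for $[-M,M]$. The members of $\Sc$ respect $G_{ij}$, so they do not cross $J$. In a completion of $\Sc\cup\{J\}$ in $W$, the expansion of $f$ does not involve $\Delta_J$. By Theorem~\ref{t:finite}(b), $\B$ is reached from this completion by mutations away from $J$.
\end{proof}

We can now describe the algebras attached to $\C$.

\begin{theorem}\label{t:main}
Let $k\geq2$, and let $\C$ be any maximal weakly separated collection of $k$-subsets of $\ZZ$, of type $\tau$.
\begin{itemize}
\item[(a)] $\U(\C)=R^\tau=R\cap\Frac\A(\C)$.
\item[(b)] The cluster variables of $\A(\C)$ are exactly the Grassmannian cluster variables lying in $R^\tau$. A Pl\"ucker coordinate $\Delta_J$ lies in $\A(\C)$ if and only if $J$ is admissible, and it is then a cluster variable.
\item[(c)] $\A(\C)=\CC[\Gr(k,\pm\infty)]$ if and only if $\C$ is locally finite.
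\item[(d)] $\A(\C)=\A(\C')$ if and only if $\C$ and $\C'$ have the same type.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The inclusion $\U(\C)\subseteq R$ is a standard argument (cf.\ \cite{FP}). The denominator of $f\in\U(\C)$ is a product of mutable minors $\Delta_I$, each of which is a prime polynomial. By Theorem~\ref{t:finite}(e), $\Delta_I$ divides no variable of the cluster obtained by mutating at $I$. As $f$ is Laurent in that cluster, $\Delta_I$ cancels. So $f$ is an invariant polynomial.

Next let $f\in R\cap\Frac\A(\C)$. It is a rational function of admissible minors, so it is unchanged by a shear at a fountain $F$ wherever the denominator is non-zero. On finitely many columns, the pairs $((v_t),\varphi)$ with $\varphi\neq0$ vanishing on the columns in $F$ form an irreducible variety, which dominates the space of matrices. Hence $f\in R^\tau$.

It remains to show that every $f\in R^\tau$ lies in $\U(\C)$. Choose $M$ as in Lemma~\ref{l:nopole} and $\D$ as in Lemma~\ref{l:completion}. Choose $M'\geq M$ such that all members of $\D$ lie in $[-M',M']$. Let $\D'\supseteq\D$ contain, for each $k$-subset of $[-M',M']$, either that set or a member crossing it. Let $\B$ be the completion of $\D'$ given by Lemma~\ref{l:completion}.

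By Lemma~\ref{l:nopole}, there is a monomial $\mu$ in $\{\Delta_I\}_{I\in\D}$ such that $\mu f$ is a polynomial in the cluster of $\B$. Consider the total degree in the columns outside $[-M',M']$. The element $\mu f$ has degree zero, and the cluster variables are algebraically independent and homogeneous of non-negative degree. So only members of $\B$ inside $[-M',M']$ occur, and these lie in $\D'$. Thus $f$ is a Laurent polynomial in $\{\Delta_I\}_{I\in\D'}$.

Given a sequence of mutations, enlarge $\D'$ as in Lemma~\ref{l:stable} and carry the sequence out in a completion. Since $f\in R_W$, it is Laurent in the resulting cluster. It lies in the field generated by the variables at the vertices of $\D'$, so only these occur. Hence $f$ is Laurent in every cluster of $\A(\C)$.

Finally, we exclude poles at coefficients, for which it suffices to consider the initial cluster. Intervals are frozen in $R_W$, so $f$ has no pole at them. By the proof of Proposition~\ref{p:frozen}, any other coefficient is $E=K+a$ with $K$ a wall and $a=\max N(K)$. Take a completion of $\D'\cup\{E,K+y,K+y'\}$, with $y<y'$ large. In it $E$ is mutable and has a neighbour $K+a^+\notin\C$. Since $f$ is Laurent after mutation at $E$, the coefficient of any negative power of $\Delta_E$ in $f$ is divisible by the exchange binomial. That binomial contains $\Delta_{K+a^+}$ in exactly one term, whereas $f$ does not involve this variable. So all these coefficients vanish.

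(b) The cluster variables of $\A(\C)$ are Grassmannian, and they lie in $R^\tau$ by (a). Conversely, let $x\in R^\tau$ be a Grassmannian cluster variable. By (a), it is a Laurent polynomial in finitely many members of $\C$, with poles only in a finite set $\X$ of inner members. Choose a completion $\B$ that contains these members and is as in Lemma~\ref{l:stable}, with $W$ large enough that $x$ is a cluster variable of $R_W$. By Theorem~\ref{t:finite}(f), $x$ belongs to a cluster reached from $\B$ by mutations at vertices of $\X$. It involves no variable outside $\C$, so it is a cluster variable of $\A(\C)$. The statement about $\Delta_J$ follows from Lemma~\ref{l:shear} and Proposition~\ref{p:flips}.

(c) If $m=0$, every $k$-set is admissible. If $m\geq1$, a $k$-set that omits $a_1$ and has elements on both sides of it is not. Now apply (b).

(d) By (b), the type determines the algebra. Conversely, if the algebras agree then so do the admissible sets, and hence the fountains of each collection are walls of the other. By Lemma~\ref{l:basic}(c), any right fountain of $\C$ is nested with any right fountain of $\C'$, and likewise on the left. So the flags agree as far as both are defined. If $m<m'$, then $\C$ has a two-sided fountain of size $m$ containing a fountain of $\C'$ of size $m'$, which is absurd. By symmetry $m=m'$.
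\end{proof}

\subsection{Generation by Pl\"ucker coordinates}

For $k=2$ all Grassmannian cluster variables are minors, so Theorem~\ref{t:main}(b) recovers the description in \cite{GG1}. We now determine how far that description extends.

\begin{theorem}\label{t:plucker}\
\begin{itemize}
\item[(a)] If $k\leq3$, then for every $\C$ we have $\A(\C)=\U(\C)$, and this ring is generated by the admissible Pl\"ucker coordinates.
\item[(b)] For every $k\geq4$ there is a collection $\C$ such that $\A(\C)$ is not generated by Pl\"ucker coordinates.
\item[(c)] For every $k\geq5$ there is a collection $\C$ with $\A(\C)\neq\U(\C)$.
\end{itemize}
\end{theorem}

The proof of (a) uses non-crossing monomials (cf.\ \cite{PPS}) and the bracketing rule familiar from crystal operators.

\begin{proof}[Proof of (a)]
By Theorem~\ref{t:main}, it suffices to show that $R^\tau$ is spanned by products of admissible minors. Let $k=3$. Use a term order with $\init(\Delta_{ijl})=x_{1i}x_{2j}x_{3l}$ for $i<j<l$. These monomials generate the initial algebra of $R$ (\cite[Theorem 14.11]{MS}).

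Call $(i,j)$ the lower arc and $(j,l)$ the upper arc of $\Delta_{ijl}$. If two factors of a product have crossing lower arcs, exchange their first indices; if they have crossing upper arcs, exchange their last indices. This preserves the initial monomial and increases the sum of the squared lengths of the arcs, so the process stops. Hence $R$ has a basis of products of minors, with distinct initial monomials, in each of which no two lower arcs cross and no two upper arcs cross. The \emph{support} of $f\in R$ is the set of basis elements occurring in it.

\medskip
\noindent\emph{Claim.} Let $c<d$, and let $f$ be annihilated by the derivation $\partial$ that sends $v_t$ to $\det(v_c,v_d,v_t)v_d$ for $t>d$ and to $0$ for $t\leq d$. If all factors in the support of $f$ respect $\{c\}$, then they all respect $\{c,d\}$.
\medskip

Factors respecting $\{c,d\}$ are annihilated by $\partial$. The others, which we call bad, are of two kinds:
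\begin{align*}
c<i<d<j:&\quad\partial\Delta_{ijl}=\Delta_{cid}\Delta_{djl},&&\text{with initial monomial }\init(\Delta_{ijl})\,x_{1c}x_{1d}x_{3d}\,x_{2i}/x_{1i};\\
j<d<l:&\quad\partial\Delta_{ijl}=\Delta_{cdl}\Delta_{ijd},&&\text{with initial monomial }\init(\Delta_{ijl})\,x_{1c}x_{2d}x_{3d}.
\end{align*}
In both cases $\partial^2\Delta_{ijl}=0$. Let $p$ be the largest number of bad factors in an element of the support, and suppose $p\geq1$. If $\mu$ has $p$ bad factors, then $\partial^p\mu=p!\,\mu^*$, where $\mu^*$ is obtained by applying $\partial$ to each of them. Elements with fewer bad factors are annihilated by $\partial^p$. So the $\mu^*$ are linearly dependent. We obtain a contradiction by showing that $p$ and $\init(\mu^*)$ determine $\init(\mu)$.

Associate a word to a monomial as follows. For $t=c+1,\dots,d$ in turn, write a closing bracket for each factor $x_{2t}$ and then, if $t<d$, an opening bracket for each factor $x_{1t}$. The lower arcs of $\mu$ do not cross, so in the word of $\init(\mu)$ the unmatched opening brackets correspond to the bad factors of the first kind. At each position they precede the matched opening brackets. Append one further opening bracket, at position $d$, for each bad factor of the second kind.

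Reversing the $p$ unmatched opening brackets now gives the word of $\init(\mu^*)$, and they become its last $p$ unmatched closing brackets. Their positions can therefore be read off from $\init(\mu^*)$. By the formulae above, these positions determine $\init(\mu^*)/\init(\mu)$. This proves the claim.

By reflection the claim also holds for $c>d$. Let $f\in R^\tau$. If $\{d\}$ is a fountain, apply the claim with $c$ to the left of $d$ and of all indices in $f$. It shows that all factors in the support respect $\{d\}$. A fountain of size two has the form $\{c,d\}$ with $\{c\}$ a fountain, so a second application shows that all factors are admissible.

For $k=2$ and a fountain $\{d\}$, use products of non-crossing arcs and the form $\det(v_d,\cdot)$. A bad factor $\Delta_{ij}$, with $i<d<j$, is sent to $\Delta_{id}\Delta_{dj}$. Thus $\init(\mu^*)=\init(\mu)(x_{1d}x_{2d})^p$, and the same argument applies.
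\end{proof}

In the next two proofs we label certain integers $1,2,\dots$ in increasing order, and insert among them a further set $S$. We abbreviate $\Delta_{S\cup T}$ to $[T]$. Let $\delta$ be the multidegree that is $2$ on $S$, $1$ on the labelled integers and $0$ elsewhere. The types we specify have $m=k-1$, and they occur by Theorem~\ref{t:types}.

\begin{proof}[Proof of (b)]
Take six labelled integers and a set $S$ of size $k-3\geq1$ lying between $2$ and $3$. Let the sequence $(b_i)$ begin with $2,1$ and continue with integers to the left of $1$. Let $(a_j)$ begin with $5,6,3$ and continue with integers to the right of $6$. Consider the following version of Scott's quadratic variable for $\Gr(3,6)$:
\[
X=[124][356]-[123][456].
\]
It is alternating in each of the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. Let the shears at the $b_i$ act to the left and those at the $a_j$ to the right. Among the columns occurring in $X$, they can only add a multiple of $v_2$ to $v_1$, of $v_5$ to $v_6$, or of $v_3$ to $v_4$. Hence $X\in R^\tau$.

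The sets $S\cup T$ with $T=246,124,234,346,456,256,126$ are weakly separated. They form three white and three black triangles that surround $S\cup246$. By Theorem~\ref{t:finite}(c), the last six sets are the neighbours of the first in any completion. The three-term Pl\"ucker relations give
\[
[246]\,X=[124][346][256]+[234][456][126],
\]
which is the exchange relation at $S\cup246$. So $X$ is a Grassmannian cluster variable, and $X\in\A(\C)$ by Theorem~\ref{t:main}(b).

A product of minors of multidegree $\delta$ is $[T][T']$, with $T,T'$ complementary triples. These triples split one of the three pairs. So one of them contains $1$ but not $2$, or $6$ but not $5$, or $4$ but not $3$. Its union with $S$ then fails to respect $\{2\}$, $\{5\}$ or $\{3,5,6\}$ respectively. Thus no product of admissible minors has multidegree $\delta$, and $X$ is not a polynomial in them.
\end{proof}

For (c) we use a quadratic invariant of the kind studied in \cite{Fraser}. We must show that it is not a cluster variable, even after adding multiples of two given products of minors. The conjectural list of quadratic cluster variables in \cite{LY} predicts this, but we argue directly. The inequality below is an analogue of the positivity of the discriminant for four lines in positive position in $\mathbb{P}^3$ (cf.\ \cite{Karp}).

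Take ten labelled integers, writing $\bar0$ for the tenth, and a set $S$ of size $k-5$ between $5$ and $6$. For $i\in\{1,2\}$ and $j\in\{6,7\}$, put $p_{ij}=[i345j]$ and $q_{ij}=[ij89\bar0]$. Define
\[
P_1=[12345][6789\bar0],\qquad P_2=[34567][1289\bar0],\qquad Z=p_{17}q_{26}+p_{26}q_{17}-p_{16}q_{27}-p_{27}q_{16}.
\]
Call a real matrix \emph{positive} if all its maximal minors are positive.

\begin{lm}\label{l:disc}
On positive matrices, $Z^2\geq4P_1P_2$.
\end{lm}

\begin{proof}
Factoring out the columns in $S$ and adjusting signs, we may regard the $[T]$ as the minors of vectors $u_1,\dots,u_{\bar0}\in\mathbb{R}^5$. Put $\rho_i(K)=[K+i]/[K+(i+1)]$. The three-term relation shows that $\rho_i(K)$ increases when $t\in K$ is replaced by $t'$, if $t,i,i+1,t'$ are in cyclic order.

Let $p_j(u)=\det(u,u_3,u_4,u_5,u_j)$ and $q_j(u)=\det(u,u_j,u_8,u_9,u_{\bar0})$. On the span of $u_1,u_2$ consider the quadratic form
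\[
Q(u)=p_6(u)q_7(u)-p_7(u)q_6(u).
\]
The three-term relations give $\det(p_{ij})\det(q_{ij})=P_1P_2$, and expanding shows that $Q$ has discriminant $Z^2-4P_1P_2$. So it suffices to show that $Q$ is not definite. Since $\rho_6(1345)<\rho_6(189\bar0)$, we have $Q(u_1)<0$.

Now put $u=\rho_1(3467)u_2-u_1$. Among the $4$-subsets of $\{3,4,6,7,8,9,\bar0\}$, the ratio $\rho_1$ is strictly largest at $3467$. Hence, in the sequence $u_1,u,u_3,u_4,u_6,\dots,u_{\bar0}$, all maximal minors containing $u$ are positive, except that $\det(u,u_3,u_4,u_6,u_7)=0$.

This vanishing means that $u_6\equiv\sigma u_7$ modulo $u,u_3,u_4$, where
\[
\sigma=\det(u_1,u,u_3,u_4,u_6)/\det(u_1,u,u_3,u_4,u_7).
\]
So $p_6(u)=\sigma p_7(u)$. In the displayed ratio, replace $u_1,u_3,u_4$ in turn by $u_8,u_9,u_{\bar0}$. The three-term relations used involve only minors containing $u$, so the ratio does not decrease, and $q_6(u)\geq\sigma q_7(u)$. Finally, $p_7(u)<0$ because $\rho_1(3457)>\rho_1(3467)$. Therefore $Q(u)=p_7(u)(\sigma q_7(u)-q_6(u))\geq0$.
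\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plucker}(c)]
Let $(b_i)$ begin with $2,1,5$ and continue to the left of $1$. Let $(a_j)$ begin with $8,9,\bar0,6$ and continue to the right of $\bar0$. Consider the four blocks $12$, $345$, $67$ and $89\bar0$. As in (b), the shears only add a multiple of one column to other columns in the same block. On a general matrix, the shears at $2$, $5$, $6$ and $8$ add arbitrary multiples of that column to the other columns of its block. So the component $R^\tau_\delta$ consists of the elements of multidegree $\delta$ that are alternating in each block.

The span of the products of two minors is the irreducible representation with two columns of length $k$. By Pieri's rule, $\dim R^\tau_\delta$ is therefore the Kostka number $K_{(5,5),(2,3,2,3)}=3$. The space contains $P_1$, $P_2$ and $Z$.

For a non-crossing perfect matching of the labelled integers, there is a matrix whose non-zero maximal minors are the $[T]$ with $T$ meeting each pair once, all equal to $1$. To construct it, use one unit vector, with suitable signs, for each pair and for each element of $S$. The matchings
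\[
\{56,47,38,29,1\bar0\},\qquad\{23,14,78,69,5\bar0\},\qquad\{23,56,78,49,1\bar0\}
\]
give $(P_1,P_2,Z)=(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. So $P_1,P_2,Z$ form a basis of $R^\tau_\delta$. These three matrices are limits of positive ones, and the positive part of the cone over the Grassmannian is connected. Lemma~\ref{l:disc} thus gives $Z\geq2\sqrt{P_1P_2}$ on positive matrices.

Suppose that $x=\alpha P_1+\beta P_2+\gamma Z$ is a cluster variable of some $R_W$. It is a subtraction-free expression in minors, so it is positive on positive matrices. Evaluating at the three limits gives $\alpha,\beta,\gamma\geq0$. Hence $x\geq\varepsilon\min(P_1,P_2)$ on positive matrices, for some $\varepsilon>0$.

Take a cluster containing $x$, give its other variables general positive values, and let $x\to0^+$. Every minor is subtraction-free in this cluster, so we obtain a family of positive matrices. By Theorem~\ref{t:finite}(f), each minor is a Laurent polynomial in $x$ of order at most $0$, so it stays bounded away from zero. This contradicts $x\geq\varepsilon\min(P_1,P_2)$.

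Thus $\A(\C)$ has no cluster variable of multidegree $\delta$, and its component of this degree is spanned by products $[T][T']$ of admissible minors. Such a product is alternating in each block only if $T$ is a union of blocks, so it is $P_1$ or $P_2$. Therefore $Z\in\U(\C)\setminus\A(\C)$.
\end{proof}

\section{Quantum cluster algebra structures from weakly separated collections}\label{s:quantum}

We work over $\CC(q^{1/2})$, with $q$ an indeterminate. Let $\CC_q[\Gr(k,\pm\infty)]$ be the union of the quantum Grassmannians on the intervals $W$. It is generated by the quantum minors $\Delta_q^J$.

We use the following result of Grabowski and Launois (\cite{GL}) and of Jensen, King and Su (\cite{JKS}). The quantum minors of a maximal weakly separated collection in $W$ quasi-commute. With the exchange matrix \eqref{e:B}, up to a global sign convention, they form a quantum seed in the sense of \cite{BZ}. Its quantum cluster algebra is the quantum Grassmannian on $W$, and square moves are quantum mutations.

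Each entry of the compatibility condition involves only one mutable member, its neighbours and one further member. By Lemma~\ref{l:stable}, it can be checked in a completion, where any finite sequence of mutations can also be performed. So $\C$ defines a quantum cluster algebra $\A_q(\C)\subseteq\CC_q[\Gr(k,\pm\infty)]$. Its cluster variables have the same multidegrees as their classical counterparts.

\begin{cor}\
\begin{itemize}
\item[(a)] $\Delta_q^J\in\A_q(\C)$ if and only if $J$ is admissible. In particular, $\A_q(\C)=\CC_q[\Gr(k,\pm\infty)]$ if and only if $\C$ is locally finite.
\item[(b)] $\A_q(\C)=\A_q(\C')$ if and only if $\C$ and $\C'$ have the same type.
\item[(c)] $\A_q(\C)$ is generated by quantum minors for every $\C$ if and only if $k\leq3$.
\end{itemize}
\end{cor}

\begin{proof}
Admissible minors are reached by square moves, by Proposition~\ref{p:flips}. The others are excluded by comparing multidegrees with Theorem~\ref{t:main}(b). This proves (a).

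A cluster variable of $\A_q(\C)$ is obtained by mutations at a finite set $\X$; let $\D$ be as in Lemma~\ref{l:stable}. If $\C'$ has the same type, square moves transform it into a collection containing $\D$. The columns indexed by $\X$ then agree, so the same mutations produce the same variable. Conversely, by (a), equal algebras have the same admissible sets, and the proof of Theorem~\ref{t:main}(d) applies. This proves (b).

For $k\geq4$, the quantum counterpart of the variable $X$ above has a multidegree containing no product of admissible minors. Now let $k\leq3$ and fix a multidegree $\delta$. Let $\mathcal{O}$ be the local ring of $\CC[q^{1/2}]$ at $q^{1/2}=1$. The products of quantum minors of multidegree $\delta$ span an $\mathcal{O}$-lattice, which reduces to $R_\delta$. Its intersection with $\A_q(\C)$ is saturated, so it reduces to a subspace $V\subseteq R_\delta$ of dimension $\dim\A_q(\C)_\delta$.

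By the quantum Laurent phenomenon (\cite{BZ}), any element of this intersection, multiplied by a suitable monomial in the initial cluster, is a linear combination of ordered monomials in that cluster. These monomials have linearly independent reductions, so the coefficients lie in $\mathcal{O}$. Hence $V\subseteq R\cap\Frac\A(\C)=R^\tau$. By Theorem~\ref{t:plucker}(a), the products of admissible quantum minors already reduce to a spanning set of $R^\tau_\delta$. They therefore span $\A_q(\C)_\delta$.
\end{proof}

\end{document}
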